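# Cancellations in the $p$-adic Difference-Difference Lotka-Volterra Equation and the Ultra-Discrete Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the valuations of a $p$-adic solution of the difference-difference Lotka-Volterra equation follow the ultra-discrete equation, allowing arbitrary cancellations. This happens exactly when a conserved power series has no zero congruent to $1$. The valuations then agree for all time with an exact ultra-discrete solution, except at a bounded number of sites in the cores of its solitons. For odd $p$, every integer-valued ultra-discrete solution is obtained in this way.

## Introduction

The ultra-discrete limit turns difference-difference soliton equations into cellular automata such as the box-ball system [TS, TTMS]. Written for $u=\delta c$, the Lotka-Volterra equation [HT] and its limit are

$$u^{m+1}_n(1+u^{m+1}_{n+1})=u^m_n(1+u^m_{n-1}),\tag{1}$$

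$$U^{m+1}_n+(U^{m+1}_{n+1})_+=U^m_n+(U^m_{n-1})_+,\qquad X_+:=\max(0,X).\tag{2}$$

Matsutani [M1, M2] constructed $p$-adic soliton solutions of (1). He observed that $U=-\mathrm{ord}_p u$ satisfies (2) provided that no $u^m_n$ is a unit. This hypothesis is imposed at every point of space-time, and for $\mathrm{ord}_p\delta=1$ it already fails for a single right-moving soliton. Once some $1+u^m_n$ undergoes a cancellation, the argument no longer relates later valuations to the initial ones.

Later work has approached the difficulty from several sides. For the discrete KdV equation with $\delta=p^k$, Kanki [K] observed that rounded valuations approach the box-ball system as $k$ grows. Yalkinoglu [Y] recovers the periodic box-ball flow from particular lifts to the discrete Toda lattice, over $\mathbb Q(q)$ and then $p$-adically. Kasman and Lafortune [KL] give sufficient conditions for signs not to affect the limit, and Ormerod [O] interprets ultra-discrete singularity confinement by valuations. To our knowledge, no description of the valuations of an arbitrary solution has been given.

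We treat all solutions on $\mathbb Z^2$ with $|u^m_n|_p<1$ for large $|n|$, for every prime $p$. Each has a conserved power series $K(z)$, and we call the solution *resonant* if $K$ has a zero with $|z-1|_p<1$. We show the following.

1) A non-resonant solution determines a canonical solution $U$ of (2). It equals $-\mathrm{ord}_p u$ except at boundedly many sites at each time, so errors caused by cancellations never accumulate. Matsutani's hypothesis at a single time already implies non-resonance.

2) For a resonant solution no such $U$ exists.

3) For odd $p$ every integer-valued solution of (2) occurs. For $p=2$ this is false.

The algebraic tools are classical: Darboux transformations of the Volterra chain [SZ] and the bilinear identity of Hirota, Miwa and Fay [Mi]. The use of generic parameters is modelled on Berkovich's retraction onto a skeleton [B]. For positive solutions, the relation between Newton polygons and box-ball invariants is well known [IKT].

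After a preliminary section we review (1) and (2). We then define a regularized valuation and prove 1), 2) and 3) in turn. We end with examples.

## Preliminary: $p$-adic Space and Generic Parameters

We write $|x|=p^{-\mathrm{ord}_px}$ and $\log=\log_p$, and $a\sim b$ means $|a-b|<|b|$. Every field of coefficients $E$ is a complete, discretely valued extension of $\mathbb Q_p$.

Let $E\langle z\rangle$ be the ring of series $F=\sum a_kz^k$ with $a_k\to0$, and put $|F|_r=\max_k|a_k|r^k$ for $0\le r\le1$. In two variables we define $|F|_{r,r'}$ likewise. These norms are multiplicative. Let $\mathcal U$ be the group of series with $F(0)=1$ and $|F-1|_1<1$. The following facts are standard [BGR].

**I.** *Let $F\in E\langle z\rangle$ with $F(0)=1$.*

1. *$|F(x)|\le|F|_{|x|}$, and $|F|_r\ge1$ with equality for small $r$.*
2. *$F$ has finitely many zeros with $|z|\le1$ in an algebraic closure. The function $\log|F|_r$ of $\log r$ is convex and piecewise linear, with corners only at their absolute values. At any other $r<1$ one monomial dominates, and its degree is the slope.*
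3. *$|F(1)|=|F|_1$ if and only if $F$ has no zero with $|z-1|<1$.*

A *generic parameter* of radius $r\in p^{\mathbb Q}$, $r\le1$, is a variable $x$ adjoined to $E$, with $E(x)$ completed for $|\cdot|_r$. Then $|F(x)|=|F|_r$ for $F\in E\langle z\rangle$. Several such parameters may be adjoined in any order, and distinct ones satisfy $|x-y|=\max(|x|,|y|)$.

## Difference-Difference Lotka-Volterra Equation

A sequence $w=(w_n)_{n\in\mathbb Z}$ in $E^\times$ is *admissible* if $|w_n|<1$ for all but finitely many $n$. By discreteness these terms satisfy $|w_n|\le\theta$ for some $\theta<1$. A *solution* of (1) is a family $u^m_n\in\mathbb Q_p\setminus\{0,-1\}$, $(m,n)\in\mathbb Z^2$, satisfying (1) and admissible for each $m$.

For admissible $w$, consider

$$L_n=L_{n-1}+zw_nL_{n-2},\qquad R_n=R_{n+1}+zw_nR_{n+2}.\tag{3}$$

The map $\lambda\mapsto1+zw_n/\lambda$ contracts $\mathcal U$ when $|w_n|\le\theta$. Hence (3) has solutions with $L_n\in\mathcal U$ for $n\ll0$ and $R_n\in\mathcal U$ for $n\gg0$, each unique up to a factor in $\mathcal U$. All of these series have constant term $1$. The reflection $n\mapsto-n$ exchanges $L$ and $R$.

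Put $P_n=L_{n-1}(x)R_{n+1}(y)$ and $Q_n=w_nL_{n-2}(x)R_{n+2}(y)$. By (3),

$$\Phi_n(x,y):=P_n+xQ_n=P_{n+1}+yQ_{n+1}.\tag{4}$$

So $K(z):=\Phi_n(z,z)$ does not depend on $n$.

Call a finite set of integers *sparse* if it contains no two consecutive ones. Normalize $L_{n_-}=R_{n_+}=1$ with $n_-\ll n\ll n_+$. Iterating (3) gives

$$\Phi_n(x,y)=\sum_I\ \prod_{i\in I,\,i\le n}xw_i\prod_{i\in I,\,i>n}yw_i,\tag{5}$$

where $I$ runs over sparse subsets of $(n_-,n_+)$, and the two end terms $w_{n_-+1}$, $w_{n_+-1}$ are multiplied by elements of $\mathcal U$.

Call the site $n$ *good* if $|w_n|<1$ and, for all $r\le1$, both $|L_{n-2}|_r\le|L_{n-1}|_r$ and $|R_{n+2}|_r\le|R_{n+1}|_r$.

**II.** *All but finitely many sites are good. If $|a|\le1$ and $K(a)\ne0$, then $|L_n(a)|$ is a non-zero constant for $n\gg0$.*

*Proof.* Let $\|F\|$ denote $|F|_r$ or $|F(a)|$, and consider the right tail, where $|w_n|\le\theta$. Once $\|L_{n-2}\|\le\|L_{n-1}\|$, the norms stay constant. If instead $\|L_{n-2}\|>\|L_{n-1}\|>\|L_n\|$, then $\|L_{n-1}\|\le\theta\|L_{n-2}\|$. So the norms decay geometrically until they become constant.

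Since $1\le|L_n|_r\le|L_n|_1$, the decay lasts for a number of steps bounded uniformly in $r$. The numbers $|L_n(a)|$ cannot tend to $0$, by (4). The left tail follows by reflection. ∎

Let $|a|\le1$, and let $v$ be admissible with $1+av_n\ne0$. Put

$$w_n=v_n(1+av_{n-1}),\qquad w'_n=v_n(1+av_{n+1}),$$

and write $w'=A_aw$ and $w=B_aw'$. These are the Darboux transformations. Note that $A_0=B_0=\mathrm{id}$.

**III.** *With suitable normalizations, $K'=K$ and*

$$L_n=L'_{n-1}+zv_nL'_{n-2},\qquad(1+av_n)L_{n-1}=L'_{n-1}+av_nL'_{n-2},\tag{6}$$

$$R'_n=R_{n+1}+zv_nR_{n+2},\qquad(1+av_n)R'_{n+1}=R_{n+1}+av_nR_{n+2}.\tag{7}$$

*Proof.* Define $L$ by the first formula of (6). The recurrence for $L'$ gives the second formula, and then

$$L_{n+1}-L_n=zv_{n+1}(L'_{n-1}+av_nL'_{n-2})=zw_{n+1}L_{n-1}.$$

Also $L_n\in\mathcal U$ for $n\ll0$. Reflection gives (7). Substituting (6) into $K=L_nR_{n+2}+zw_{n+1}L_{n-1}R_{n+3}$ and using (7) gives $L'_{n-1}R'_{n+1}+zw'_nL'_{n-2}R'_{n+2}=K'$. ∎

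At $z=a$, (6) reads $1+av_n=L_n(a)/L_{n-1}(a)$, and (4) gives $K(a)\sim L_n(a)$ for $n\gg0$. Conversely, if $K(a)$ and all $L_n(a)$ are non-zero, then $v_n=w_nL_{n-2}(a)/L_{n-1}(a)$ is admissible by II. So $A_aw$ exists exactly in this case, and it is unique. The same holds for $B_a$ with $R$ in place of $L$. Solving (6) and (7) gives

$$L_n(a)L'_n(z)=\frac{aL_n(a)L_{n+1}(z)-zL_{n+1}(a)L_n(z)}{a-z},\qquad L_n(a)R'_{n+1}(z)=\Phi_n(a,z).\tag{8}$$

Choose $\tau$ with $w_n=\tau_{n+1}\tau_{n-2}/(\tau_n\tau_{n-1})$. The transformations lift to $\tau$, up to constant factors $\sim1$:

$$A_a:\ \tau_n\mapsto\tau_nL_n(a),\qquad B_a:\ \tau_n\mapsto\tau_nR_{n+1}(a)/K(a).$$

By (8) and its reflection, both $B_bA_a$ and $A_aB_b$ act by

$$\tau_n\mapsto\tau_n\,\Phi_n(a,b)/K(b),\tag{9}$$

and the factors for $A_bA_a$ and $B_bB_a$ are symmetric in $a,b$. Hence the transformations commute: if two of them and one of their compositions are defined, then so is the other composition, and the two agree.

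A transformation with a new generic parameter is always defined. So for $w$ over $\mathbb Q_p$ and a *divisor* $D$, meaning a formal sum $\sum\pm x_i$ of distinct generic parameters, we obtain $w[D]$ and $\tau[D]$. Here $+x$ stands for $A_x$ and $-x$ for $B_x$. Sums inside square brackets are always formal.

The numerator in (8) is the determinant of the values of $(zL_n,L_{n+1})$ at two points. The Plücker relation for four points $x,x',y,y'$, applied to $w[D-y-y']$, therefore gives at each site

$$\tau[D]\,\tau[D+x+x'-y-y']=\alpha\,\tau[D+x-y]\,\tau[D+x'-y']+\beta\,\tau[D+x-y']\,\tau[D+x'-y],\tag{10}$$

$$\alpha\sim\alpha_0=\frac{(x-y')(y-x')}{(x-x')(y-y')},\qquad\beta\sim\beta_0=\frac{(x-y)(x'-y')}{(x-x')(y-y')},\qquad\alpha_0+\beta_0=1.$$

One of the four points may be $0$.

Now let $u$ be a solution and put $w^m_n=u^m_n(1+u^m_{n-1})$. Equation (1) says that $w^{m-1}=A_1w^m$. So $K$ is independent of $m$ up to $\mathcal U$. Taking $\tau^{m-1}_n=\tau^m_nL^m_n(1)$, we have

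$$u^m_n=\frac{\tau^m_{n+1}\tau^{m-1}_{n-2}}{\tau^m_n\tau^{m-1}_{n-1}},\qquad|K(1)|=\prod_n|1+u^m_n|.\tag{11}$$

By I, the solution is non-resonant if and only if $|K(1)|=|K|_1$. This is a single condition on the initial data.

## Ultra-Discrete Equation

A *solution* of (2) is a real family satisfying (2) with $\limsup_{|n|\to\infty}U^m_n<0$ for each $m$. Put

$$W^m_n=U^m_n+(U^m_{n-1})_+,\qquad\text{so that}\qquad W^{m-1}_n=U^m_n+(U^m_{n+1})_+.\tag{12}$$

Solving these relations from the left and from the right shows that $W^0$ determines $U$.

Define

$$H(W,s)=\max_{I\ \mathrm{sparse}}\ \sum_{i\in I}(W_i+s).$$

The same maximum $\Lambda_n$ over $I\subset(-\infty,n]$ satisfies

$$\Lambda_n=\max(\Lambda_{n-1},\,W_n+s+\Lambda_{n-2}).\tag{13}$$

Thus $H=\sum_n(V_n)_+$, where $V_n=W_n+s-(V_{n-1})_+$.

**IV.** *Let $U$ solve (2).*

1. *If $U^0_n<0$ for $n\le n_0$, then $U^m_n<0$ for $n\le n_0$ and all $m\ge0$.*
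2. *Let $N$ be the sum of $\lceil\ell/2\rceil$ over the lengths $\ell$ of the maximal runs of sites with $U^m_n\ge0$. Then $N$ is independent of $m$.*

*Proof.* By (2), $U^m_{n-1}\le0$ implies $U^{m+1}_n\le U^m_n$. This proves the first claim.

For small $s>0$ and $W=W^m$, we have $V_n=U^m_n+s$ at the odd-numbered sites of each run, $V_n=U^m_n$ at the even-numbered ones, and $V_n<0$ elsewhere. So $N$ is the right derivative of $H(W^m,s)$ at $s=0$. Computing from the right shows that it is also that of $H(W^{m-1},s)$. ∎

Restricting $\Phi_n$ to the diagonal, and using (5), we get for every admissible $w$

$$\log|K|_r\le\log|\Phi_n|_{r,r}\le H(\log|w|,\log r).\tag{14}$$

Suppose that at one time no $u^m_n$ is congruent to $-1$. Then (11) gives

$$\log|K(1)|=\sum_n(\log|u^m_n|)_+=H(\log|w^m|,0),$$

so $u$ is non-resonant by (14).

## Regularized Valuation

Fix an admissible $w$ over $\mathbb Q_p$. We will move it by generic transformations until all cancellations disappear. We first show that this leaves $|\tau|$ unchanged next to a good site.

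**V.** *Let $n$ be good for $w[D_0]$, and let $\chi$ be the series $L_{n-1}$ of $w[D_0]$. Let $D=\sum_{i=1}^k(x_i-y_i)$ consist of distinct parameters with $|x_i|=|y_i|$ for $i<k$, where $x_k$ or $y_k$ may be $0$. Suppose that $D_0+D$ is a divisor, possibly after cancelling terms. Then for $j=n-1,n$,*

$$|\tau_j[D_0+D]|=|\tau_j[D_0]|\;|\chi|_{|x_k|}\big/|\chi|_{|y_k|}.$$

*Proof.* Since $n$ is good, (4) gives $|K|_r=|\chi|_r|R_{n+1}|_r$. Every parameter $x$ is generic over $\mathbb Q_p$, and $K$ is defined over $\mathbb Q_p$ up to $\mathcal U$. So $|K(x)|=|K|_{|x|}$, even if $x$ occurs in $D_0$. By (4), this forces $|\chi(x)|=|\chi|_{|x|}$ and $|R_{n+1}(x)|=|R_{n+1}|_{|x|}$. Hence $\Phi_j(x,y)\sim\chi(x)R_{n+1}(y)$, and likewise for $K(y)$.

It now suffices to prove

$$\tau_j[D_0+D]\sim\tau_j[D_0]\prod_i\chi(x_i)/\chi(y_i).$$

For $k=1$ this follows from (9). For $k\ge2$, apply (10) with $(x,y)=(x_{k-1},y_{k-1})$ and $(x',y')=(x_k,y_k)$. The five other values of $\tau$ are covered by induction. Since $|x|=|y|$, we have $|\alpha_0|=1$ and $|\beta_0|\le1$. The claim follows from $\alpha_0+\beta_0=1$. ∎

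Let $\mathcal R$ be the finite set consisting of $1$ and the absolute values of the zeros of $K$. A divisor $\sum(x_i-y_i)$ is *balanced* if $|x_i|=|y_i|\in\mathcal R$ for all $i$. The numbers $|\tau_n[D]|$ depend only on the signs and radii in $D$. By (9) and (14), adding a new pair $x-y$ with $|x|=|y|$ to any divisor never decreases $|\tau_n|$.

**VI.** *Some balanced $D$ maximizes $|\tau_n[D]|$, $|\tau_n[D+x]|$ and $|\tau_n[D-x]|$ simultaneously, for all $n$ and all radii of the new parameter $x$.*

We call such a $D$ *maximal*.

*Proof.* By II and V, these quantities are independent of $D$ for all but finitely many $n$. We show that for each remaining $n$ there are finitely many possibilities, as functions of the radius. Monotonicity then allows us to add up finitely many divisors to obtain a maximal one.

Let $L,R$ belong to $w[D]$, and put $X_n=|\tau_n[D]|\,|R_{n+1}|_1\ge|\tau_n[D]|$. For $n\ll0$ this is independent of $D$, since it equals $|K|_1|\tau_n[D-x]|$ with $|x|=1$. Multiplying $zw_n[D]R_{n+2}=R_n-R_{n+1}$ by $\tau_n[D]\tau_{n-1}[D]$ gives

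$$|\tau_{n-2}|\,X_{n+1}\le|\tau_{n-2}[D]|\,X_{n+1}\le X_nX_{n-1}.$$

By induction on $n$, each $|\tau_n[D]|$ is bounded above. It is also at least $|\tau_n|$ and lies in a fixed discrete group, so it takes finitely many values.

Consequently $|w_n[D]|$ is bounded, and it equals $|w_n|$ outside a fixed finite set. Normalize $L_{n_-}=1$ to the left of this set and of all sites with $|w_n|\ge1$. The continued fraction shows that the coefficient of $z^k$ in $L_{n_--1}$ is at most $\theta^k$. By (3), that of $L_n$ is at most $C_n\theta^k$, uniformly in $D$. Only coefficients larger than $1$ affect $|L_n|_r$, and their absolute values lie in the same discrete group. So only finitely many functions $r\mapsto|L_n|_r$ occur. The same holds for $R_n$. ∎

**VII.** *Let $D$ be maximal, and let $L,R$ belong to $w[D]$. Then for all $n$ and all $r\le1$,*

$$|L_{n-1}|_r\le|L_n|_r,\qquad|R_{n+1}|_r\le|R_n|_r.$$

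*Proof.* By maximality and (9), each of $w[D]$ and $w[D\pm x]$ satisfies

$$|\Phi_n|_{r',r'}=|K|_{r'}\tag{15}$$

for $r'\in\mathcal R$. The logarithm of the left side is convex and non-decreasing in $\log r'$. That of the right side is linear between points of $\mathcal R$ and vanishes below $\min\mathcal R$. With (14), this extends (15) to all $r'\le1$.

Apply (10) with $y=0$, $|x|=r$ and $|x'|=|y'|=r'$. Then $|\alpha|=1$ and $|\beta|=r/\max(r,r')$. By (15), the left side and the first term on the right both have absolute value $|\tau_j[D]\tau_j[D+x]|$. The last term is therefore no larger, which means that for $w[D]$ and every $j$,

$$|\Phi_j|_{r,r'}\,|L_j|_{r'}\le\max(1,r'/r)\,|L_j|_r\,|K|_{r'}.\tag{16}$$

Fix $n$. Take a radius $r<1$ that is not the absolute value of a zero of $K$, $L_{n-2}$, $L_{n-1}$, $L_n$, $R_{n+1}$ or $R_{n+2}$. Let $d_j$ be the slope of $\log|L_j|_r$ there.

For $j=n-1,n$, let $S_j$ be the set of $x$-degrees of the monomials of $\Phi_j$ that are dominant at $(r,r)$. By (15) at nearby radii, the total degree of each such monomial is the slope of $\log|K|_r$. So for $k\in S_j$ and $t=r'/r$ near $1$, we have $|\Phi_j|_{r,r'}\ge t^{-k}|K|_{r'}$. Then (16) gives $t^{d_j-k}\le\max(1,t)$ on both sides of $t=1$. Hence

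$$k\le d_j\le k+1\qquad(k\in S_j).$$

Recall that $\Phi_{n-1}=P_n+yQ_n$ and $\Phi_n=P_n+xQ_n$. At $(r,r)$ both have norm $|K|_r$. Subtracting shows that $xQ_n$, and hence $P_n$, has norm at most $|K|_r$. Each of $P_n$ and $Q_n$ has a single dominant monomial. There are two cases.

- Suppose $|P_n|_{r,r}=|K|_r$. Its dominant monomial survives in $\Phi_n$, since otherwise $|\Phi_n|_{r,r}<|K|_r$. So $d_{n-1}\in S_n$, and $d_{n-1}\le d_n$.
- Suppose $|P_n|_{r,r}<|K|_r$. Then $d_{n-2}\in S_{n-1}$ and $d_{n-2}+1\in S_n$. So $d_{n-1}\le d_{n-2}+1\le d_n$.

Thus $|L_n|_r/|L_{n-1}|_r$ is non-decreasing in $r$, and it equals $1$ for small $r$. The claim for $R$ follows by reflection. ∎

By VII and (3), $w^*=w[D]$ has no cancellation at any radius:

$$|L_n|_r=\max\big(|L_{n-1}|_r,\ r|w^*_n|\,|L_{n-2}|_r\big).\tag{17}$$

Moreover, every site with $|w^*_n|<1$ is good for $w^*$.

## $p$-adic Lotka-Volterra Equation and Its Valuation Version

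For a solution $u$, define the regularized valuation and its error by

$$T^m_n=\max_{D\ \mathrm{balanced}}\log|\tau^m_n[D]|,\qquad e^m_n=T^m_n-\log|\tau^m_n|\ge0.$$

Following (11), put

$$\pi(u)^m_n=T^m_{n+1}+T^{m-1}_{n-2}-T^m_n-T^{m-1}_{n-1}.$$

Neither $e$ nor $\pi(u)$ depends on the choice of $\tau$, and $\pi$ commutes with translations of $\mathbb Z^2$.

**Theorem 1.** *Let $u$ be non-resonant. Then $U=\pi(u)$ is a solution of (2). With $W$ as in (12), the following hold.*

1. *We have*
$$\log|u^m_n|=U^m_n-\big(e^m_{n+1}+e^{m-1}_{n-2}-e^m_n-e^{m-1}_{n-1}\big),$$
*and $e^m_{n-1}=e^m_n=0$ whenever $W^m_n<0$.*
2. *$H(W^m,\log r)=\log|K|_r$ for $0<r\le1$.*
3. *At a given time, $\log|w^m|=W^m$ if and only if $H(\log|w^m|,\log r)=\log|K|_r$ for $0<r\le1$.*

*Proof.* Take $D$ maximal for both $w^m$ and $w^{m-1}$, and new parameters $x,y$ of radius $1$. Let $\Phi$ belong to $w^m[D+x]$. By commutativity and (9),

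$$\tau^{m-1}_n[D+x-y]\sim\tau^m_n[D+x]\,\Phi_n(1,y)/K(y).$$

By (15),

$$|K(1)|=|\Phi_n(1,1)|\le|\Phi_n(1,y)|\le|\Phi_n|_{1,1}=|K|_1.$$

Non-resonance makes these equalities. Therefore

$$T^{m-1}_n=T^m_n+\Lambda_n,\qquad\Lambda_n=\log|L_n|_1,$$

where $L$ belongs to $w^*=w^m[D]$.

It follows that $U^m_n=\log|w^*_n|+\Lambda_{n-2}-\Lambda_{n-1}$, and (17) gives $\Lambda_n-\Lambda_{n-1}=(U^m_n)_+$. Hence

$$\log|w^m_n[D]|=U^m_n+(U^m_{n-1})_+,$$

$$\log|w^{m-1}_n[D]|=\log|w^*_n|+\Lambda_{n+1}+\Lambda_{n-2}-\Lambda_n-\Lambda_{n-1}=U^m_n+(U^m_{n+1})_+.$$

The left sides do not depend on the maximal $D$. So (2) holds and $W^m=\log|w^*|$. The condition at infinity follows from $U\le W$.

The formula in 1 is (11). If $W^m_n<0$, then $n$ is good for $w^*$. Applying V with $D_0=D$ and the divisor $-D$ gives $e^m_{n-1}=e^m_n=0$.

For 2, compare (17) with (13), and note that $|K|_r=|L_n|_r$ for $n\gg0$.

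Necessity in 3 follows from 2. Conversely, under the stated condition (14) consists of equalities. Adding a pair $x-y$ of equal radii then changes no $|\tau_n|$, hence no $|w_n|$, and the condition persists. By induction $e^m=0$. ∎

In particular, if the condition in 3 holds at two times, the valuations of $w$ at those times are related exactly by the ultra-discrete evolution. This is so whatever cancellations occurred in between.

**Theorem 2.** *For a solution $u$ of (1), the following are equivalent.*

*(a) $u$ is non-resonant.*

*(b) There is a solution $U$ of (2) such that $-\mathrm{ord}_p u^m_n=U^m_n$ whenever $U^m_{n-1}$, $U^m_n$ and $U^m_{n+1}$ are negative.*

*(c) There is $n_0$ such that $|u^m_n|<1$ for all $n\le n_0$ and $m\ge0$.*

*In this case one may take $U=\pi(u)$, and $-\mathrm{ord}_p u^m_n\ne U^m_n$ for at most $4N$ sites at each time, with $N$ as in IV.*

*Proof.* Assume (a) and take $U=\pi(u)$. If the three values in (b) are negative, then $W^m_{n+1}<0$ and $W^{m-1}_{n-1}<0$. So all four error terms in Theorem 1 vanish, which proves (b). A run of length $\ell$ excludes at most $\ell+2\le4\lceil\ell/2\rceil$ sites, which gives the bound.

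By IV, (b) implies (c).

Assume (c) and fix $n\ll n_0$. Since $B_1$ is defined on $w^m$, we have $R^m_n(1)\ne0$. So $q^m=R^m_{n+1}/R^m_n$ is a power series in $t=z-1$. Applying (7) with $a=1$ and $v=u^m$, and using (3), we get

$$q^{m-1}=\frac1{1+u^m_n}\left(1+\frac{t}{1+t}\cdot\frac{q^m-1}{1+u^m_{n-1}q^m}\right).$$

If all $q^m$ with $m\ge0$ have integral coefficients modulo $t^k$, this shows that they do so modulo $t^{k+1}$. Starting from $k=0$, we obtain $q^0\in\mathbb Z_p[[t]]$.

Thus, at time $0$, $|R_{n+1}(z)|\le|R_n(z)|$ on the disc $|z-1|<1$. Two consecutive $R_j$ cannot vanish at a point $z\ne0$, since then all would. So $R_n$ has no zero on the disc. Finally,

$$K=L_{n-2}R_n+zw^0_{n-1}L_{n-3}R_{n+1},$$

with $L_{n-2},L_{n-3}\in\mathcal U$ and $|w^0_{n-1}|<1$. Hence $|K(z)|=|R_n(z)|\ne0$ on the disc, which is (a). ∎

## Ultra-Discrete Solutions That Occur

**Theorem 3.** *If $p$ is odd, every integer-valued solution of (2) is $\pi(u)$ for a non-resonant solution $u$ over $\mathbb Q_p$. This fails for $p=2$.*

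*Proof.* Let $p$ be odd. Write $W=W^0$ and $w_n=\epsilon_np^{-W_n}$ with units $\epsilon_n$. For $s\le0$, let $Z_s\in\mathbb F_p$ be the sum of $\prod_{i\in I}\epsilon_i$ over the sparse sets $I$ attaining $H(W,s)$.

We claim that the $\epsilon_n$ can be chosen so that $Z_0\ne0$ and $Z_s\ne0$ for all but finitely many $s<0$. Since $p-1\ge2$, a non-zero polynomial of degree at most one in each variable does not vanish identically on $(\mathbb F_p^\times)^k$. This settles the case $\max W\le0$, where $Z_s=1$ for $s<0$.

Otherwise we use induction on the number of positive $W_n$. Put $\rho=\max W$. Take a maximal run $J$ of sites of weight $\rho$, with neighbours $i$ and $j$. For $s<-\rho$ we have $Z_s=1$. For $s>-\rho$, it is always profitable to give up $i$ or $j$ in exchange for one more site of $J$. There are two cases.

- Suppose $|J|$ is even. Then no maximizer contains both $i$ and $j$. If it contains one of them, its part in $J$ is forced. If it contains neither, the possible parts in $J$ sum to a polynomial $S$, which we make non-zero by choosing the units on $J$. So $Z_s=SZ'_s$, where $Z'$ belongs to the sequence with $J$ deleted and with $\epsilon_i,\epsilon_j$ rescaled by non-zero constants.
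- Suppose $|J|$ is odd. Then every maximizer contains both or neither of $i,j$, and its part in $J$ is forced. So $Z_s$ is a non-zero multiple of $Z'_s$, where $J\cup\{i,j\}$ is replaced by one site. That site has weight $W_i+W_j-\rho$, and its unit is a non-zero multiple of $\epsilon_i\epsilon_j$.

In both cases the new sequence has fewer positive weights, and its units can be prescribed freely. This proves the claim.

By (5) and continuity in $r$, we now have $\log|K|_r=H(W,\log r)$ for all $r\le1$, and $|K(1)|=|K|_1$. These conclusions depend only on $W$ and the residues of the $\epsilon_n$.

It remains to make the solution exist for all time. Give the admissible sequences the complete metric $\min(1,\sup_n|w_n/w'_n-1|)$. By (5), the non-resonant ones form an open set $X$. By II, near any point of $X$ only finitely many of the conditions $L_n(1)\ne0$ can fail. Each is the non-vanishing of a non-zero polynomial in finitely many entries, the others being held fixed. So $A_1$ is defined on a dense open subset of $X$, and it is continuous there because the continued fractions contract in the tails. The same holds for its inverse $B_1$.

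By Baire's theorem we can perturb $w$, keeping valuations and residues, so that all iterates exist. By part 3 of Theorem 1, the resulting $\pi(u)$ has the prescribed $W^0$. It is therefore the prescribed solution.

For $p=2$, take $U^m_0=0$ and $U^m_n=-1$ for $n\ne0$. If $U=\pi(u)$, then (5) applied to $w^*$ shows that $K$ reduces to a polynomial of degree one. Over $\mathbb F_2$ this polynomial is $1+z$, so $u$ is resonant. ∎

## Cancellations From the Point of View of Solitons

Let $0<|\delta|<1$ and $0<|\xi|<1$. The one-soliton solution of (1) is

$$u^m_n=\delta\,\frac{\sigma^m_{n+1}\sigma^{m-1}_{n-2}}{\sigma^m_n\sigma^{m-1}_{n-1}},\qquad\sigma^m_n=1+\gamma\xi^n\omega^m,\qquad\omega=\frac{1+\delta+\delta/\xi}{1+\delta+\delta\xi},$$

where $\omega\neq0$ and $\gamma$ avoids a countable set.

If $|\xi|<|\delta|$, then $|\omega|>1$ and the soliton moves to the right. It satisfies (c), so Theorems 1 and 2 apply. When $\mathrm{ord}_p\delta=1$ and $\mathrm{ord}_p\xi=k\ge2$, the value $u^m_n$ is a unit wherever $\mathrm{ord}_p(\gamma\xi^n\omega^m)=k$. This happens infinitely often, so the hypothesis of [M1] fails.

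If instead $\xi=-\delta/(1+\delta-\varepsilon)$ with $0<|\varepsilon|<1$, then (11) telescopes to $|K(1)|=|\omega|=|\varepsilon|<1$. This soliton is resonant, and it moves to the left with velocity $-\mathrm{ord}_p\varepsilon/\mathrm{ord}_p\delta$. By IV, nothing in (2) behaves in this way. It may be compared with the strip-like singularities of the discrete KdV equation [URGWS].

The exceptional sites cannot be avoided by a better choice of lift. Let $p=3$, with $U^m_0=U^m_1=0$ and $U^m_n=-1$ elsewhere. If $\log|u|=U$ everywhere, then (1) gives $|1+u^{m+1}_{n+1}|=|1+u^m_{n-1}|$, so every $1+u^m_n$ is a unit. Hence $u^m_0\equiv u^m_1\equiv1$, and (1) at $n=0$ reads $2\equiv1 \pmod 3$. This $U$ is therefore not the valuation of any $3$-adic solution, although it lies in the image of $\pi$.

The proofs apply to any complete discretely valued field, provided for Theorem 3 that its residue field has at least three elements. Over $\mathbb R((\varepsilon))$ they describe the ultra-discrete limit of (1) for data of arbitrary signs. We have not estimated the error $e$ inside the cores, nor treated periodic boundary conditions.
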